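\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat{S}}
\newcommand{\bM}{\overline{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Homogenisation of the Poisson mosaic -- exponential covariance,
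unbounded correctors and anomalous fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Poisson mosaic is obtained by cutting $\RR^d$ along isotropic Poisson
hyperplanes and giving the cells independent conductivities. Its covariance is
exactly exponential. We show that it nevertheless homogenises slowly: in every
dimension $d\ge2$ and at every finite contrast, the corrector grows like
$|x|^{1/2}$, and solutions fluctuate at order $\eps^{1/2}$ instead of
$\eps^{d/2}$. The limit is Gaussian, with an amplitude given explicitly by the
transverse energy of the corrector.

The proof goes through general corrector bounds and a first chaos approximation
for media generated by Poisson processes of unbounded sets. These also give the
exact growth of correctors, critical logarithms included, and the scaling limit
of solutions for media built from Poisson flats or Brownian interlacements.
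\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the behaviour as $\eps\to0$ of the solution to
\begin{equation}\label{e:pde}
 -\nabla\cdot a(\cdot/\eps)\nabla u_\eps=\nabla\cdot f\quad\text{in }\RR^d,
 \qquad \nabla u_\eps\in L^2,
\end{equation}
when the random conductivity $a$ is generated by a Poisson process of unbounded
sets. Here $d\ge2$, the vector field $f$ is smooth and compactly supported, and
$a$ is symmetric with $\lambda I\le a\le I$ for some $\lambda>0$. The principal
example is the Poisson mosaic, for which we determine the growth of the
corrector, the size of the fluctuations and their limit law. The precise
statements are in Section~\ref{sec:results}.

\subsection{Motivation}

Let $a$ be stationary and ergodic. Then there are correctors $\phi_i$ and flux
correctors $\sigma_{ijk}=-\sigma_{ikj}$, with stationary, centred and square
integrable gradients, such that $E_i=e_i+\nabla\phi_i$ and
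$\bar ae_i=\EE[aE_i]$ satisfy
\begin{equation}\label{e:correctors}
 \nabla\cdot aE_i=0,\qquad \partial_k\sigma_{ijk}=(aE_i-\bar ae_i)_j,\qquad
 -\Delta\sigma_{ijk}=\partial_j(aE_i)_k-\partial_k(aE_i)_j ;
\end{equation}
see \cite[Lemma~1]{GNO20}. Repeated indices are summed, and we put
$\phi_\xi=\xi_i\phi_i$ and $E_\xi=\xi_iE_i$. The correctors are sublinear:
$R^{-2}\fint_{B_R}|\phi-\fint_{B_R}\phi|^2\to0$ almost surely. As $\eps\to0$,
$\nabla u_\eps$ converges weakly to $\nabla\bar u$, where $\bar u$ solves
\eqref{e:pde} with $a$ replaced by $\bar a$.

For short-range media the quantitative picture is well understood. Correctors
are bounded when $d\ge3$, and averages of $\nabla u_\eps$ have Gaussian
fluctuations of order $\eps^{d/2}$ (\cite{GO17,GM16,AKM19,DGO20}; see \cite{AK}
for an account under general mixing conditions). The multiscale functional
inequalities of \cite{DG20} extend the corrector bounds to many geometric
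models, among them the Poisson--Voronoi mosaic \cite[Theorem~4]{GNO21}. For
local functions of a Gaussian field whose covariance decays like $|x|^{-\beta}$,
optimal corrector bounds were obtained in \cite{GNO21}, and the fluctuations were
identified in \cite{DFG22}. In all these cases the rates can generically be read
off from the covariance of $a$. The same principle guides the choice of
representative volumes in materials science, where a finite integral range is
associated with a variance inversely proportional to the volume \cite{Kanit}.

The Poisson mosaic (\cite{Swi65,Mat75}) is one of the oldest models of a random
composite, and the standard example of an isotropic medium which is Markovian
along every line. It is not covered by these results. The sharp long-range
theory of \cite{GNO21} assumes an inequality for the functional derivative in
$a$, which a field with finitely many values cannot satisfy, and its counterpart
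for oscillations is developed there for rapidly decaying weights. Nor is the
mosaic strongly mixing in the sense of \cite{AM16}, since every hyperplane can
be recovered from the field outside any ball. To our knowledge, it has been open
whether it homogenises at the short-range rates that its covariance suggests. We
show that it does not.

Unbounded sets are known to cause large fluctuations of explicit geometric
quantities, such as face counts of hyperplane tessellations (\cite{HSS06}) and
volume fractions of Poisson cylinders (\cite{HS13,Jeu16}). The consequences for
fibre networks were studied numerically in \cite{DFJ14}. The mosaic differs from
the cylinder models in that its volume fractions have the usual short-range
variance. Moreover $\bar a$ does not depend on the density of hyperplanes, by
scaling, so an excess of hyperplanes is not in itself a source of fluctuations.

\subsection{Main results}\label{sec:results}

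Write hyperplanes as $H=\{x:n\cdot x=t\}$, and let $dH=dn\,dt$, where $dn$ is the
uniform probability measure on the sphere and $t\in\RR$. A Poisson process of
intensity $dH$ cuts $\RR^d$ into bounded convex cells. Let $\alpha$ be a
non-constant random variable with values in $[\lambda,1]$. The \emph{Poisson
mosaic} is the scalar field $a$ which equals an independent copy of $\alpha$ on
each cell. Thus
\[
 \Cov(a(0),a(x))=\Var(\alpha)\,e^{-c_d|x|},\qquad c_d=\int|n_1|\,dn,
\]
and $\bar a$ is a scalar by isotropy. Throughout, $e$ is a unit vector. Put
\begin{equation}\label{e:gamma}
 \gamma=\frac{d(d+2)}{d^2-1}\;
 \EE\Big[a\,\big|\nabla\phi_e-(e\cdot\nabla\phi_e)e\big|^2\Big].
\end{equation}

\begin{thm}\label{thm:mosaic}
For the Poisson mosaic in dimension $d\ge2$, we have $\gamma>0$ and the
following.
\begin{enumerate}
\item As $R\to\infty$, $\;\EE\fint_{B_R}|\phi_e-\fint_{B_R}\phi_e|^2\asymp R$.
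\item Let $g\in C_c^\infty(\RR^d;\RR^d)$ and
$-\bar a\Delta\bar v=\nabla\cdot g$ with $\nabla\bar v\in L^2$. Then
$\eps^{-1/2}\int g\cdot(\nabla u_\eps-\EE\nabla u_\eps)$ converges in law, with
all its moments, to a centred Gaussian of variance
\[
 \gamma^2\int\Big(\int_H\big(\nabla\bar u\cdot\nabla\bar v
   -d\,\partial_n\bar u\,\partial_n\bar v\big)\Big)^2dH .
\]
If $g=f$ and $\nabla\cdot f\not\equiv0$, this variance is positive, and
$\EE|\int f\cdot\nabla(u_\eps-\bar u)|^2\asymp\eps$.
\item For $\psi\in C_c^\infty(\RR^d)$, the rescaled flux average
$\eps^{-1/2}\int\psi\,(e\cdot aE_e-\bar a)(\cdot/\eps)$ converges in the same
sense to a centred Gaussian of variance
$\gamma^2\int(1-(n\cdot e)^2)^2(\int_H\psi)^2dH$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:mosaic}, the mosaic satisfies Assumption~\ref{as} below with
$\beta=1$. Theorem~\ref{thm:chaos} and Proposition~\ref{prop:flats} then give
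Gaussian limits in terms of a matrix $\bM(n)$. Proposition~\ref{prop:gamma}
shows that $\bM(n)=\gamma(I-d\,n\otimes n)$ and $\gamma>0$. The three statements
are deduced from this in Section~\ref{sec:conclusion}.
\end{proof}

\begin{rmk}
Over a window of size $R$, the average of $a$ has variance $O(R^{-d})$, while the
average of the flux has variance of order $R^{-1}$. The reason is that an extra
hyperplane preserves the law of $a(x)$ but decorrelates its two sides. It acts
as a thin laminate, which raises the conductivity along the hyperplane and
lowers it across. The fluctuations are therefore driven by the anisotropy of the
hyperplanes that cross the window.
\end{rmk}

We now describe the general setting. Let $\XX$ be a standard Borel space with a
measurable action $s\mapsto s+x$ of $\RR^d$ and an invariant $\sigma$-finite
measure $\nu$. Each $s\in\XX$ has a \emph{trace} $S$, a non-empty closed subset
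of $\RR^d$ depending measurably on $s$, and the trace of $s+x$ is $S+x$. Let
$\hS=\{x:\dist(x,S)\le1\}$. Let $\eta$ be a Poisson process of intensity $\nu$,
and let $a(x)$ be a fixed measurable function of $\eta-x$. For any random object
$F=F(\eta)$ we write
\[
 F^s=F(\eta+\delta_s),\qquad D_sF=F^s-F .
\]
Let $\dD_s$ be the random set of those $x$ for which $D_sa$ does not vanish
almost everywhere on $B_1(x)$.

\begin{assumption}\label{as}
There exist $\beta\in(0,d)$ and $c>0$ such that
\begin{itemize}
\item[\rm(A1)] $\int\one_{\hS}(0)\,|\hS\cap B_r|^m\,\nu(ds)\lesssim_m
r^{m(d-\beta)}$ for all integers $m\ge0$ and all $r\ge1$;
\item[\rm(A2)] $\nu(0\in\hS,\ x\in\hS)\to0$ as $|x|\to\infty$;
\item[\rm(A3)] $\PP(x\in\dD_s)\lesssim e^{-c\dist(x,S)}$, uniformly in $s$
and $x$.
\end{itemize}
\end{assumption}

In words, the traces have codimension at least $\beta$, two distant points
rarely lie near the same trace, and a point of $\eta$ acts only near its trace.
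Set
\[
 \mu(r)=(1+r)^{1-\beta/2}\ \ (\beta<2),\qquad
 \mu(r)=\sqrt{\log(2+r)}\ \ (\beta=2),\qquad \mu(r)=1\ \ (\beta>2).
\]
We study the observables
\begin{equation}\label{e:J}
 J_\eps=\int\big(g+a(\cdot/\eps)g'\big)\cdot Q_\eps,\qquad
 g,g'\in C_c^\infty(\RR^d;\RR^d),
\end{equation}
where $Q_\eps$ is either $E_e(\cdot/\eps)$ or $\nabla u_\eps$. Accordingly, let
$\bar Q=e$ or $\bar Q=\nabla\bar u$. Define $\bar P=g'+\nabla\bar v$ by
$\nabla\cdot(\bar a\bar P+g)=0$ and $\nabla\bar v\in L^2$. We write
$\|F\|_q=(\EE|F|^q)^{1/q}$.

\begin{thm}\label{thm:bounds}
Under Assumption~\ref{as}, the pair $\Psi=(\phi,\sigma)$ satisfies, for all
$q<\infty$ and $x\in\RR^d$,
\begin{equation}\label{e:growth}
 \Big\|\Big(\fint_{B_1(x)}\Big|\Psi-\fint_{B_1}\Psi\Big|^2\Big)^{1/2}\Big\|_q
 \lesssim\mu(|x|).
\end{equation}
Moreover, for $\eps\le1$,
\begin{equation}\label{e:rates}
 \Big\|\,\|\nabla u_\eps-\partial_i\bar u\,E_i(\cdot/\eps)\|_{L^2(\RR^d)}\Big\|_q
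 \lesssim\eps\mu(1/\eps),\qquad
 \|J_\eps-\EE J_\eps\|_q\lesssim\eps^{\beta/2}.
\end{equation}
\end{thm}

The effect of one additional point is described by the polarisation matrices
\begin{equation}\label{e:M}
 \xi\cdot\mM_s(x)\xi'=\fint_{B_1(x)}E_\xi\cdot(D_sa)E^s_{\xi'},\qquad
 M_s(x)=\EE\mM_s(x).
\end{equation}
For $h\in L^2(\nu)$, let $I_1(h)=\int h\,d(\eta-\nu)$.

\begin{thm}\label{thm:chaos}
Under Assumption~\ref{as}, let
$h_\eps(s)=\int\bar P(\eps x)\cdot M_s(x)\bar Q(\eps x)\,dx$. Then
\[
 \|J_\eps-\EE J_\eps-\eps^dI_1(h_\eps)\|_2=o(\eps^{\beta/2}).
\]
If $\eps^{2d-\beta}\int h_\eps^2\,d\nu$ has a limit $\Sigma^2$, then
$\eps^{-\beta/2}(J_\eps-\EE J_\eps)$ converges to $N(0,\Sigma^2)$ in law, with
all its moments.
\end{thm}

We give two further applications. In the first, $\nu=\tau\,dL\,dy$ is the
isotropic measure on $k$-dimensional flats $L+y$. Here $1\le k\le d-1$, $dL$ is
the invariant probability measure on $k$-dimensional subspaces, $y\in L^\perp$,
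and $\beta=d-k$. In the second, $d\ge3$ and $\nu$ is the intensity of Brownian
interlacements (\cite{Szn13}) with mean occupation density $\tau$, and
$\beta=d-2$. In both cases the \emph{Boolean medium} equals $\alpha_1$ on
$\bigcup_{s\in\eta}\hS$ and $\alpha_0$ elsewhere, where
$\alpha_0\ne\alpha_1$ lie in $[\lambda,1]$.

\begin{thm}\label{thm:boolean}
For these Boolean media,
$\EE\fint_{B_R}|\phi_e-\fint_{B_R}\phi_e|^2\asymp\mu(R)^2$ as $R\to\infty$, and
$\eps^{-\beta/2}(J_\eps-\EE J_\eps)\to N(0,\Sigma^2)$ in law, where respectively
\begin{align*}
 \Sigma^2&=\tau\int dL\int_{L^\perp}\Big(\int_{L+y}\bar P\cdot
   (m_\parallel\Pi_L+m_\perp\Pi_{L^\perp})\bar Q\Big)^2dy,\\
 \Sigma^2&=2\tau m_0^2\iint(\bar P\cdot\bar Q)(x)\,\mathfrak g(x-y)\,
   (\bar P\cdot\bar Q)(y)\,dx\,dy .
\end{align*}
Here $\Pi$ denotes orthogonal projection, $\mathfrak g$ is the Green function of
Brownian motion, and the constants $m_\parallel,m_\perp,m_0$ are non-zero with
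the sign of $\alpha_1-\alpha_0$.
\end{thm}

\begin{proof}
The limits follow from Theorem~\ref{thm:chaos} and
Propositions~\ref{prop:flats} and~\ref{prop:paths}, and the signs from
Proposition~\ref{prop:sign}. The growth of the corrector is proved in
Section~\ref{sec:conclusion}.
\end{proof}

In particular, the corrector grows exactly like $\sqrt{\log R}$ for fibres in
$\RR^3$ and for interlacements in $\RR^4$. For interlacements, the limit is the
linear response of the homogenised equation to a Gaussian free field added to
$\bar a$.

The overall scheme is that of \cite{GO17,GNO21}: a spectral gap inequality is
combined with sensitivity estimates for a dual equation. That the sensitivity is
asymptotically a product of two corrected gradients, as in \eqref{e:M}, is the
mechanism behind \cite{GM16,DGO20,DFG22}. There are three additional
difficulties here. First, large-scale regularity has to be obtained without a
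mixing condition. We prove concentration for massive correctors directly from
(A1) and (A3), and then run the iteration of Armstrong and Smart \cite{AS16}
with a homogenised matrix that depends on the scale. Second, adding one point
changes $a$ by order one on a set of infinite volume, so the energy estimate
does not compare $E^s$ with $E$. We use instead that the density of this set is
summable over dyadic scales. Third, for the mosaic $D_sa$ has no sign and the
leading term might vanish. We compute it from the fact that a linear image of a
Poisson mosaic is again a Poisson mosaic.

\subsection*{Notations}

For a field $X$ we set $[X]_r(x)=(\fint_{B_r(x)}|X|^2)^{1/2}$ and $[X]=[X]_1$.
We often use that $[X]_r(x)^2\lesssim\fint_{B_{2r}(x)}[X]^2$ for $r\ge1$. Sums
over radii run over the dyadic numbers $1,2,4,\dots$, and
$\Omega_R(x)=(1+|x|/R)^{-d}$. The letter $q$ denotes an arbitrary integer
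$q\ge2$. Implicit constants may depend on $d$, $\lambda$, $q$, the constants in
Assumption~\ref{as} and the test functions, and $A\asymp B$ means
$A\lesssim B\lesssim A$. The constants $c>0$ and $m<\infty$ may change from line
to line.

\subsection*{Structure of the article}

Section~\ref{sec:poisson} collects the tools for the Poisson process.
Section~\ref{sec:regularity} proves large-scale regularity for $a$ and $a^s$,
and Section~\ref{sec:sensitivity} proves Theorem~\ref{thm:bounds}. In
Section~\ref{sec:convergence} we prove Theorem~\ref{thm:chaos} and compute the
limiting variances. Section~\ref{sec:constants} identifies the constants and
shows that they do not vanish.

\section{The Poisson process and its spectral gap}\label{sec:poisson}

\subsection{Preliminaries}

The Mecke formula \cite[Theorem~4.1]{LP18} states that
$\EE\sum_{s\in\eta}F(s,\eta)=\int\EE F(s,\eta+\delta_s)\,\nu(ds)$ for $F\ge0$.
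Hence an almost sure property of $\eta$ holds almost surely for $\eta+\delta_s$,
for $\nu$-almost every $s$. In particular $\phi^s$ is well defined, is
sublinear, and solves the corrector equation for $a^s$. All statements about $s$
below hold outside a $\nu$-null set, which can be taken translation invariant.

We use the following $L^q$ spectral gap inequality of Kong, Wang and Xu. For
$q=2$ it is the usual Poincar\'e inequality.

\begin{prop}[{\cite[Section~3.2]{KWX24}}]
For every integrable $F=F(\eta)$,
\begin{equation}\label{e:sg}
 \|F-\EE F\|_q\lesssim_q\sum_{\ell\in\{2,q\}}
   \big\|\,\|D_sF\|_{L^\ell(\nu)}\big\|_q
 \le\sum_{\ell\in\{2,q\}}\big\|\,\|D_sF\|_q\big\|_{L^\ell(\nu)} .
\end{equation}
\end{prop}

Let $\aA_L(x)$ be the set of $s$ whose trace meets $B_L(x)$. By (A1), (A2) and a
covering argument, $\nu(\aA_L(x))<\infty$ and
$\nu(\aA_L(0)\cap\aA_L(x))\to0$ as $|x|\to\infty$. If $F$ and $G$ depend only on
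the points in $\aA_L(0)$ and $\aA_L(x)$ respectively, then
\begin{equation}\label{e:cov}
 |\Cov(F,G)|\lesssim\|F\|_\infty\|G\|_\infty\,\nu\big(\aA_L(0)\cap\aA_L(x)\big).
\end{equation}
Indeed, deleting the points in the intersection makes the two variables
independent, and changes them with probability at most the measure of the
intersection. Since $\aA_L(0)\uparrow\XX$, translations act on $\eta$ in a
mixing way. In particular $a$ is ergodic.

\subsection{Integration along the traces}

We measure the density of a trace around $x$ by
\[
 \rho_s(x)=1\vee\sup_{r\ge1}\,r^{\beta/2}\,\frac{|\hS\cap B_r(x)|}{|B_r|}.
\]
Clearly $\rho_s(x)\le(1+|x-y|)^d\rho_s(y)$. Bounding the supremum by a dyadic
sum and using (A1), we get $\int\one_{\hS}(0)\rho_s(0)^m\,d\nu<\infty$ for all
$m$. We call \emph{weight} any function of the form
\[
 \pi_s(x)=C\rho_s(x)^me^{-c\dist(x,S)} .
\]
Products and positive powers of weights are weights, and $\pi_s$ denotes a
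weight that may change from line to line. Integrating over the unit ball around
a point of $S$ closest to $x$, we see that
\begin{equation}\label{e:conv}
 \pi_s(x)\lesssim\int_{\hS}e^{-c|x-y|/2}\rho_s(y)^m\,dy .
\end{equation}
The case $m=0$ gives
\begin{equation}\label{e:sparse}
 \fint_{B_r(x)}e^{-c\dist(\cdot,S)}\lesssim\rho_s(x)\,r^{-\beta/2},\qquad r\ge1.
\end{equation}

\begin{lem}\label{lem:palm}
For every weight, every real $\ell\ge0$ and $r\ge1$,
\[
 \int\pi_s(0)\Big(\int_{B_r}\pi_s\Big)^\ell\nu(ds)\lesssim r^{\ell(d-\beta)}.
\]
\end{lem}

\begin{proof}
By H\"older's inequality we may assume that $\ell$ is an integer. First replace
$\pi_s$ by $\pi^\circ_s=\one_{\hS}\,\rho_s^m$. The case $\ell=0$ was noted above.
For $\ell\ge1$ the integrand is at most
\[
 \one_{\hS}(0)\,|\hS\cap B_r|^{\ell-1}\int_{\hS\cap B_r}
 \big(\rho_s(0)^{m(\ell+1)}+\rho_s(y)^{m(\ell+1)}\big)\,dy .
\]
In the second term we translate $y$ to the origin, using the invariance of
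$\nu$. The integral is then at most
$2\int\one_{\hS}(0)\rho_s(0)^{m(\ell+1)}|\hS\cap B_{2r}|^\ell d\nu$, which is
$O(r^{\ell(d-\beta)})$ by Cauchy--Schwarz and (A1). For a weight, \eqref{e:conv}
and Jensen's inequality bound the integrand by a multiple of
\[
 \iint e^{-c(|y|+|y'|)/2}\,\pi_s^\circ(y)
 \Big(\int_{B_{r+|y|+|y'|}(y)}\pi^\circ_s\Big)^\ell dy\,dy' ,
\]
and the first case applies.
\end{proof}

For a deterministic function $V\ge0$, let $V_1=\sup_{B_1}V$ and
$V_r=\sup_{B_r\setminus B_{r/2}}V$ for dyadic $r\ge2$, and put
\[
 \nN(V)=\Big(\sum_rV_r^2\,r^{2d-\beta}\Big)^{1/2}.
\]
Note that $\nN(\Omega_R)\lesssim R^{d-\beta/2}$ for $R\ge1$. The next lemma
bounds both terms in \eqref{e:sg} by this one quadratic quantity. A reduction of
this kind was made for heat kernels in \cite[Section~4.2]{KWX24}.

\begin{lem}\label{lem:norms}
For every integer $\ell\ge2$,
\[
 \Big\|\int\pi_sV\Big\|_{L^\ell(\nu)}\lesssim\sum_rV_r\,r^{d-\beta+\beta/\ell}
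 \qquad\text{and}\qquad
 \Big\|\int\pi_sV\Big\|_{L^\ell(\nu)}\lesssim\nN(V).
\]
\end{lem}

\begin{proof}
Let $Y_r=\int_{B_r}\pi_s$, so that $\int\pi_sV\le\sum_rV_rY_r$. By invariance and
Lemma~\ref{lem:palm},
\[
 \int Y_r^\ell\,d\nu\lesssim r^{d+(\ell-1)(d-\beta)},\qquad
 \int Y_rY_t\,d\nu\lesssim r^dt^{d-\beta}
 =(rt)^{d-\beta/2}(r/t)^{\beta/2}\quad(r\le t).
\]
The first estimate gives the first claim, and with Cauchy--Schwarz it gives the
second claim for $\ell>2$. The second estimate and Schur's test give the case
$\ell=2$.
\end{proof}

\section{Large-scale regularity}\label{sec:regularity}

In this section $b$ stands for either $a$ or $a^s$. We prove the following
estimate.

\begin{prop}\label{prop:lip}
For each $x$ there is a random variable $K_b(x)\ge1$, with
$\|K_a(x)\|_q\lesssim1$ and $\|K_{a^s}(x)\|_q\lesssim\rho_s(x)^m$, such that the
following holds. If $r\le R$ are dyadic and
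$-\nabla\cdot b\nabla w=\nabla\cdot h$ in $B_R(x)$, then
\begin{equation}\label{e:lip}
 [\nabla w]_r(x)\le K_b(x)\Big([\nabla w]_R(x)+\sum_{r\le t\le R}[h]_t(x)\Big).
\end{equation}
If $h=0$, this holds for all real $1\le r\le R$.
\end{prop}

\subsection{Concentration of the massive flux}

For $r\ge1$ and any coefficient field, the equation
$r^{-2}\phi^r_i-\nabla\cdot a(e_i+\nabla\phi^r_i)=0$ has a unique solution which
is uniformly locally in $H^1$. It satisfies
$r^{-1}[\phi^r_i]_r+[\nabla\phi^r_i]_r\lesssim1$ everywhere, by the energy
estimate with weight $e^{-c|\cdot-x|/r}$ (see \cite{GO17}). Put
$E^r_i=e_i+\nabla\phi^r_i$. By Meyers' interior estimate \cite{Mey63}, there is
$p=p(d,\lambda)>2$ such that $\fint_{B_r(x)}|E^r_i|^p\lesssim1$. With
$\theta=\frac12-\frac1p$, it follows that for every measurable set $A$,
\begin{equation}\label{e:meyers}
 [\one_AE^r_i]_r(x)\lesssim\Big(\fint_{B_r(x)}\one_A\Big)^\theta .
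\end{equation}
These bounds are deterministic, so they also hold with $a^s$ in place of $a$.

By uniqueness $\phi^r_i$ is stationary. Define $\bar a_re_i=\EE[aE^r_i]$. Testing
the equation with $\phi^r_j$ gives
$e_j\cdot\bar a_re_i=\EE[E^r_j\cdot aE^r_i+r^{-2}\phi^r_j\phi^r_i]$. Hence
$\bar a_r$ is symmetric and $\lambda I\le\bar a_r\le CI$.

\begin{lem}\label{lem:massive}
Let $g$ be a deterministic vector field with $|g|\le\one_{B_r}$, and let
$F=r^{-d}\int g\cdot aE^r_i$. Then $\|F-\EE F\|_q\lesssim r^{-\beta\theta}$,
uniformly in $g$.
\end{lem}

\begin{proof}
Let $v\in H^1(\RR^d)$ solve $r^{-2}v-\nabla\cdot a(g+\nabla v)=0$, and put
$P=g+\nabla v$. The weighted energy estimate and Meyers' estimate give
\[
 r^{-1}[v]_r(x)+\Big(\fint_{B_r(x)}|P|^p\Big)^{1/p}\lesssim e^{-c|x|/r}.
\]
The function $w=D_s\phi^r_i$ solves
$r^{-2}w-\nabla\cdot a\nabla w=\nabla\cdot(D_sa)(E^r_i)^s$. Testing each equation
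with the solution of the other, we get
$D_sF=r^{-d}\int P\cdot(D_sa)(E^r_i)^s$. So by \eqref{e:meyers},
\[
 |D_sF|\lesssim r^{-d}\int[\one_{\dD_s}P]_r(x)
 \Big(\fint_{B_r(x)}\one_{\dD_s}\Big)^\theta dx .
\]
Fix $\ell\in\{2,q\}$, and let
$T(y)=\int\one_{\dD_s}(y)\big(\fint_{B_{2r}(y)}\one_{\dD_s}\big)^{\ell\theta}
\nu(ds)$. Minkowski's inequality, followed by H\"older's with
$k=p/(p-2)$, gives
\begin{align*}
 \|D_sF\|_{L^\ell(\nu)}
 &\lesssim r^{-d}\int\Big([P]_r(x)^{\ell-2}\fint_{B_r(x)}|P|^2T\Big)^{1/\ell}dx\\
 &\lesssim r^{-d}\int e^{-c|x|/r}\Big(\fint_{B_r(x)}T^k\Big)^{1/(k\ell)}dx .
\end{align*}
By (A3), every moment of $\one_{\dD_s}(y)$ is bounded by a weight. Hence for each
$j<\infty$, Lemma~\ref{lem:palm} yields
$\|T(y)\|_j\le\int\pi_s(y)(\fint_{B_{2r}(y)}\pi_s)^{\ell\theta}d\nu
\lesssim r^{-\ell\beta\theta}$. We conclude by the first inequality in
\eqref{e:sg}.
\end{proof}

\subsection{Harmonic approximation}

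\begin{lem}\label{lem:harmonic}
There are $\kappa_0=\kappa_0(d,\lambda,\beta)>0$ and random variables
$\Lambda_b(x)\ge1$, with $\|\Lambda_a(x)\|_q\lesssim1$ and
$\|\Lambda_{a^s}(x)\|_q\lesssim\rho_s(x)$, such that the following holds. For
every dyadic $r$ and every $b$-harmonic $u$ in $B_r(x)$, there is an
$\bar a_r$-harmonic $u'$ in $B_{r/2}(x)$ with
\[
 [u-u']_{r/2}(x)\le\Lambda_b(x)\,r^{1-\kappa_0}\,[\nabla u]_r(x).
\]
\end{lem}

\begin{proof}
We rescale $B_r(x)$ to $B_1$. In this proof, $\varphi_i$ denotes
$r^{-1}\phi^r_i(x+r\,\cdot)$, and $a,b,E^r_i$ are evaluated at $x+r\,\cdot$. The
field $Y_i=aE^r_i-\bar a_re_i$ is centred, is bounded in $L^2(B_1)$, and
satisfies $\nabla\cdot Y_i=\varphi_i$. Let
$\delta=\sum_i\|\one_{B_1}Y_i\|_{H^{-1}(\RR^d)}\lesssim1$.
Lemma~\ref{lem:massive} applies to the Fourier transform of $\one_{B_1}Y_i$ at
each frequency. Splitting the frequencies at $N$, we get
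\[
 \|\delta\|_q\lesssim\inf_{N\ge1}\big(N^{d/2}r^{-\beta\theta}+N^{-1}\big)
 \lesssim r^{-2\beta\theta/(d+2)} .
\]
For a fixed cutoff $\chi\in C_c^\infty(B_1)$, the function $\chi\varphi_i$ is
$O(1)$ in $H^1$ and $O(\delta)$ in $H^{-2}$. Hence
$\|\varphi_i\|_{L^2(B_{3/4})}\lesssim\delta^{1/3}$.

Normalise $u$ to have mean zero and $\|\nabla u\|_{L^2(B_1)}=1$. Let
$\zeta\in C_c^\infty(B_{3/4})$. We test the equation for $u$ with
$\zeta+\varphi_i\partial_i\zeta$, write
$bE^r_i=\bar a_re_i+Y_i+(b-a)E^r_i$, and integrate the term with $Y_i$ by parts:
\[
 \int\nabla u\cdot\bar a_r\nabla\zeta
 =\int\Big(u\,Y_i\cdot\nabla\partial_i\zeta+u\,\varphi_i\,\partial_i\zeta
 -\varphi_i\nabla u\cdot b\nabla\partial_i\zeta
 -\partial_i\zeta\,\nabla u\cdot(b-a)E^r_i\Big).
\]
The right side is $O(\epsilon_r\|\zeta\|_{C^3})$, where
$\epsilon_r=\delta^{1/3}+\sum_i\|(b-a)E^r_i\|_{L^2(B_1)}$.

Take $\chi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and let
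$Z=\chi\,\nabla\cdot\bar a_r\nabla u$. Then $Z$ is $O(1)$ in $H^{-1}$ and
$O(\epsilon_r)$ in $H^{-d-4}$, so it is $O(\epsilon_r^{1/(d+3)})$ in $H^{-2}$.
Let $\Gamma$ be the fundamental solution of $\nabla\cdot\bar a_r\nabla$. Then
$u'=u-\Gamma*Z$ is $\bar a_r$-harmonic in $B_{1/2}$. By duality with the local
$H^2$ estimate,
$\|u-u'\|_{L^2(B_{1/2})}\lesssim\epsilon_r^{1/(d+3)}$.

For $b=a^s$, the second part of $\epsilon_r$ has $L^q$ norm
$O((\rho_s(x)r^{-\beta/2})^\theta)$, by \eqref{e:meyers}, (A3) and
\eqref{e:sparse}. We can therefore take
$\Lambda_b(x)=1+C\sum_rr^{\kappa_0}\epsilon_r^{1/(d+3)}$ with $\kappa_0$ small.
\end{proof}

\subsection{The Lipschitz estimate -- proof of Proposition~\ref{prop:lip}}

First let $h=0$. We follow the iteration of \cite{AS16}. Affine functions are
harmonic for every $\bar a_r$, so the dependence of this matrix on $r$ is
harmless. All balls are centred at $x$, and $\Lambda=\Lambda_b(x)$. We may assume
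that $R$ is dyadic. Let $\omega(r)=r^{-1}\min_l[w-l]_r$, the minimum being over
affine functions, and let $\xi(r)$ be the slope of the minimiser. By
Caccioppoli's inequality, $[\nabla w]_{r/2}\lesssim\omega(r)+|\xi(r)|$. We apply
Lemma~\ref{lem:harmonic} at scale $r/2$ and the interior $C^2$ estimate for
$\bar a_{r/2}$-harmonic functions. For dyadic $r\ge2$ and $t\le1/8$, this gives
\[
 \omega(tr)\le Ct\,\omega(r)+C_t\Lambda r^{-\kappa_0}\big(\omega(r)+|\xi(r)|\big),
 \qquad |\xi(tr)-\xi(r)|\le C_t\,\omega(r).
\]
Fix a negative power $t$ of $2$ with $Ct\le1/2$. Let $r_j=t^jR$ and
$r_*=(C_*\Lambda)^{1/\kappa_0}$, and let $J$ be the first index with $r_J<r_*$.
With $A=\max_{j\le J}(\omega(r_j)+|\xi(r_j)|)$, summation gives
\[
 A\lesssim|\xi(R)|+\sum_{j\le J}\omega(r_j)
 \lesssim|\xi(R)|+\omega(R)+A/C_* .
\]
For $C_*$ large we obtain $A\lesssim[\nabla w]_R$. Hence
$[\nabla w]_r\lesssim[\nabla w]_R$ for $r_*\le r\le R$, and
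$[\nabla w]_r\le K[\nabla w]_R$ for all $1\le r\le R$, with $K=Cr_*^{d/2}$.

For general $h$, let $h_r=h\one_{B_r}$ and $h_t=h\one_{B_t\setminus B_{t/2}}$ for
$r<t\le R$. Let $w_t$ solve the equation in $\RR^d$ with source $h_t$, so that
$\|\nabla w_t\|_{L^2}\lesssim t^{d/2}[h]_t$. For $t>r$ it is $b$-harmonic in
$B_{t/2}$. So in all cases $[\nabla w_t]_r\lesssim K[h]_t$ and
$[\nabla w_t]_R\lesssim[h]_t$. Applying the first case to $w-\sum_tw_t$ proves
\eqref{e:lip}. \qed

\section{Sensitivity estimates}\label{sec:sensitivity}

From now on $\kappa=\min(\beta,1)/8$. Letting $R\to\infty$ in \eqref{e:lip} and
using the ergodic theorem, we get
\begin{equation}\label{e:Emoment}
 \|[E_i](x)\|_q\lesssim1 .
\end{equation}

\subsection{The effect of one additional point}

For a random field $X\in L^2(\RR^d)$, define $X^{[s]}=X+\nabla w$, where
$\nabla w\in L^2$ solves
\begin{equation}\label{e:w}
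 -\nabla\cdot a^s\nabla w=\nabla\cdot(D_sa)X .
\end{equation}

\begin{lem}\label{lem:add}
For all $x$ and $r\ge1$,
\begin{equation}\label{e:DE}
 \|[D_sE_i]_r(x)\|_q\lesssim\rho_s(x)^mr^{-\beta/4}.
\end{equation}
Suppose further that, for some $x$, some $R\ge1$ and some deterministic $\xi$,
we have $\|[X-E_\xi](y)\|_q\lesssim((1+|x-y|)/R)^\kappa$ for all $y$ and $q$. Then
\begin{equation}\label{e:frozen}
 \|[X^{[s]}-E^s_\xi](x)\|_q\lesssim\rho_s(x)^mR^{-\kappa}.
\end{equation}
\end{lem}

\begin{proof}
For any random field $Y$ and $t\ge1$, we have
$[(D_sa)Y]_t(x)^2\lesssim\fint_{B_{2t}(x)}\one_{\dD_s}[Y]^2$. So (A3) and
\eqref{e:sparse} give
\begin{equation}\label{e:source}
 \|[(D_sa)Y]_t(x)\|_q\lesssim\rho_s(x)^{1/2}\,t^{-\beta/4}
 \sup_{y\in B_{2t}(x)}\|[Y](y)\|_{2q}.
\end{equation}
The function $D_s\phi_i$ solves \eqref{e:w} with $X=E_i$, and it is sublinear.
By Caccioppoli's inequality and \eqref{e:source}, $[D_sE_i]_t(x)\to0$ almost
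surely along dyadic $t$. We may thus send the outer radius to infinity in
\eqref{e:lip} with $b=a^s$. Summing \eqref{e:source} over $t\ge r$ gives
\eqref{e:DE}.

For \eqref{e:frozen}, note that $w-D_s\phi_\xi$ solves \eqref{e:w} with $X$
replaced by $X-E_\xi$. The same argument bounds
$\|[\nabla w-D_sE_\xi](x)\|_q$ by a multiple of
$\rho_s(x)^m\sum_tt^{-\beta/4}(t/R)^\kappa$, and $\kappa<\beta/4$.
\end{proof}

In particular, the matrices \eqref{e:M} satisfy
\begin{equation}\label{e:Mbound}
 \|\mM_s(x)\|_2\le\pi_s(x),\qquad M_{s+y}(x+y)=M_s(x).
\end{equation}

\subsection{The dual field}

We pass to microscopic variables, with $R=1/\eps$ and $g_R=g(\cdot/R)$.
Multiplying $R$ by a constant, we may assume that $f,g,g'$ are supported in
$B_1$. Define $P=g'_R+\nabla v$ by
\[
 \nabla\cdot(aP+g_R)=0,\qquad\nabla v\in L^2 .
\]
Let $Q=Q_\eps(\cdot/R)$. Thus $Q$ is either $E_e$ or the field $P$ associated
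with the pair $(f,0)$, and in the second case $Q^s=Q^{[s]}$. We have
\[
 R^dJ_\eps=F:=\int(g_R+ag'_R)\cdot Q .
\]

\begin{lem}\label{lem:dual}
We have $\|[P](x)\|_q\lesssim\Omega_R(x)$, and
\begin{equation}\label{e:DF}
 D_sF=\int P\cdot(D_sa)Q^s .
\end{equation}
\end{lem}

\begin{proof}
The energy estimate gives $\|\nabla v\|_{L^2}\lesssim R^{d/2}$. Fix $x$. The
function $y\mapsto v(y)+g'_R(x)\cdot y$ solves the equation of
Proposition~\ref{prop:lip} with $b=a$ and
$h=g_R-g_R(x)+a(g'_R-g'_R(x))$. Since $[h]_t(x)\lesssim t/R$, using
\eqref{e:lip} up to a radius comparable to $R$ gives $[P](x)\lesssim K_a(x)$.

For the decay, let $t\ge R$ and let $Y\in L^2$ vanish on $B_t$. The solution of
$-\nabla\cdot a\nabla z=\nabla\cdot Y$ is $a$-harmonic in $B_t$. Hence
\[
 \Big|\int Y\cdot\nabla v\Big|=\Big|\int(g_R+ag'_R)\cdot\nabla z\Big|
 \lesssim R^d[\nabla z]_R(0)\lesssim K_a(0)R^dt^{-d/2}\|Y\|_{L^2},
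\]
that is,
\begin{equation}\label{e:tail}
 \|\nabla v\|_{L^2(\RR^d\setminus B_t)}\lesssim K_a(0)R^dt^{-d/2}.
\end{equation}
For $|x|\ge4R$, the function $v$ is $a$-harmonic in $B_{|x|/2}(x)$, and so
$[P](x)\lesssim K_a(x)K_a(0)(R/|x|)^d$. This proves the first claim.

Write $D_sQ=\nabla w$, so that $\nabla\cdot(a\nabla w+(D_sa)Q^s)=0$. We claim
that
\[
 \int(aP+g_R)\cdot\nabla w=0,\qquad
 \int\nabla v\cdot\big(a\nabla w+(D_sa)Q^s\big)=0 .
\]
This is immediate if $Q\in L^2$. If $Q=E_e$, we interpret the integrals as limits
with a cutoff between $B_t$ and $B_{2t}$. We test the equations with this cutoff
times $w$ or $v$, minus their averages on the annulus. By Poincar\'e's inequality
and \eqref{e:tail}, the errors are at most
$CK_a(0)R^d([\nabla w]_{2t}(0)+[(D_sa)E_e]_{2t}(0))$. They tend to zero by
\eqref{e:DE} and \eqref{e:source}. Subtracting the two identities gives
$\int(g_R+ag'_R)\cdot\nabla w=\int\nabla v\cdot(D_sa)Q^s$. Since
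$D_sF=\int g'_R\cdot(D_sa)Q^s+\int(g_R+ag'_R)\cdot\nabla w$, this is
\eqref{e:DF}. The integral there converges absolutely by \eqref{e:DFbound} below.
\end{proof}

Suppose that $\|[Q^s](x)\|_{3q}\lesssim\rho_s(x)^m$, which is true for $Q=E_e$ by
Lemma~\ref{lem:add}. Suppose also that $\|[P](x)\|_{3q}\le V(x)$. Then H\"older's
inequality and (A3) give
\begin{equation}\label{e:DFbound}
 \Big\|\int|P|\,|D_sa|\,|Q^s|\Big\|_q
 \lesssim\Big\|\int\one_{\dD_s}[P][Q^s]\Big\|_q\le\int\pi_sV .
\end{equation}
By \eqref{e:sg} and Lemma~\ref{lem:norms}, we obtain
\begin{equation}\label{e:Fbound}
 \|F-\EE F\|_q\lesssim\nN(V).
\end{equation}
The same holds for finite linear combinations of such $F$ at different scales,
with the same $Q=E_e$ and the corresponding combination of the fields $P$.

\subsection{Growth of the correctors -- proof of Theorem~\ref{thm:bounds}}

Let $\varrho\in C_c^\infty(B_{1/4})$ be radial with integral $1$, and let
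$\varrho_r=r^{-d}\varrho(\cdot/r)$. By Newton's theorem,
$\varrho_1-\varrho_2=\Delta\zeta$ for some $\zeta\in C_c^\infty(B_1)$. By
\eqref{e:correctors},
\begin{align*}
 \int(\varrho_r-\varrho_{2r})\phi_i&=-r^{1-d}\int(\nabla\zeta)(\cdot/r)\cdot E_i,\\
 \int(\varrho_r-\varrho_{2r})\sigma_{ijk}&=r^{1-d}\int
 \big((\partial_j\zeta)(\cdot/r)\,e_k-(\partial_k\zeta)(\cdot/r)\,e_j\big)
 \cdot aE_i .
\end{align*}
Each of these is $r^{1-d}$ times a centred observable $F$ at scale $r$. We sum
over $r<R$, with $R$ dyadic, and use \eqref{e:Fbound} with
\[
 V(x)=C\sum_{r<R}r^{1-d}\,\Omega_r(x)\lesssim(1+|x|)^{1-d}\min(1,R/|x|).
\]
Since
$\nN(V)^2\lesssim\sum_{r\le R}r^{2-\beta}+R^2\sum_{r>R}r^{-\beta}\lesssim\mu(R)^2$,
stationarity gives
\begin{equation}\label{e:smooth1}
 \|(\varrho_1*\Psi-\varrho_R*\Psi)(x)\|_q\lesssim\mu(R)\quad\text{for all }x.
\end{equation}
With the derivatives of $\zeta$ in place of $\zeta$, the same formulas give
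$\|(\varrho_r-\varrho_{2r})*\nabla\Psi(x)\|_q\lesssim r^{-\beta/2}$. By the
ergodic theorem $\varrho_r*\nabla\Psi(x)\to0$ as $r\to\infty$. Therefore
\begin{equation}\label{e:smooth2}
 \|\varrho_R*\nabla\Psi(x)\|_q\lesssim R^{-\beta/2}.
\end{equation}

Next, $\|[\nabla\sigma](0)\|_q\lesssim1$. To see this, write
$\sigma=\sigma'+\sigma''$ on $B_2$, with $\sigma'$ harmonic and
$\sigma''\in H^1_0(B_2)$. Then $[\nabla\sigma'']_2(0)\lesssim[E]_2(0)$, and by the
mean value property
$\nabla\sigma'=\varrho_1*\nabla\sigma-\varrho_1*\nabla\sigma''$ on $B_1$. Now use
\eqref{e:Emoment} and \eqref{e:smooth2}. By Poincar\'e's inequality,
\begin{equation}\label{e:smooth3}
 \big\|[\Psi-\varrho_1*\Psi(x)](x)\big\|_q\lesssim1 .
\end{equation}
Choose $R\asymp1+|x|$. By \eqref{e:smooth2},
$\|\varrho_R*\Psi(x)-\varrho_R*\Psi(0)\|_q\lesssim R^{1-\beta/2}\lesssim\mu(R)$.
Together with \eqref{e:smooth1} and \eqref{e:smooth3} at $0$ and at $x$, this
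proves \eqref{e:growth}.

We turn to the two-scale expansion. Let $\bar P_R=\bar P(\cdot/R)$, and note that
$|\nabla^j\bar P(x)|\lesssim(1+|x|)^{-d-j}$. The function
$z=v-R\,\bar v(\cdot/R)-\phi_i\bar P_{R,i}$ has gradient
$P-\bar P_{R,i}E_i-\phi_i\nabla\bar P_{R,i}$, which lies in $L^2$ almost surely
by \eqref{e:growth}. By \eqref{e:correctors} and the skew-symmetry of $\sigma$,
\begin{equation}\label{e:twoscale}
 -\nabla\cdot a\nabla z=\nabla\cdot h,\qquad
 h=(a\phi_i-\sigma_i)\nabla\bar P_{R,i},
\end{equation}
for any choice of the additive constants in $\Psi$. Take $\fint_{B_1}\Psi=0$. The
energy estimate and \eqref{e:growth} bound the $q$-th moment norm of
$\|P-\bar P_{R,i}E_i\|_{L^2}$ by $CR^{d/2-1}\mu(R)$. For the pair $(f,0)$ this is
the first estimate in \eqref{e:rates}.

Now fix $x$ and take instead $\fint_{B_1(x)}\Psi=0$. Then
$\|[h]_t(x)\|_q\lesssim\mu(t)R^{-1}\min(1,(R/t)^{d/2})$. Since
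$\mu(t)\lesssim t^{1-\kappa}$ and $d\ge2$, the sum over $t$ is $O(R^{-\kappa})$.
Applying \eqref{e:lip} to \eqref{e:twoscale}, we obtain
\begin{equation}\label{e:pointwiseP}
 \big\|[P-E_{\bar P_R(x)}](x)\big\|_q\lesssim R^{-\kappa}\quad\text{for all }x.
\end{equation}
Let $\bar Q_R=\bar Q(\cdot/R)$. If $Q\in L^2$, then \eqref{e:pointwiseP} for the
pair $(f,0)$ and the Lipschitz continuity of $\bar Q$ show that $X=Q$ and
$\xi=\bar Q_R(x)$ satisfy the hypothesis of Lemma~\ref{lem:add}. Hence
\begin{equation}\label{e:pointwiseQ}
 \big\|[Q^s-E^s_{\bar Q_R(x)}](x)\big\|_q\lesssim\rho_s(x)^mR^{-\kappa},\qquad
 \|[Q^s](x)\|_q\lesssim\rho_s(x)^m .
\end{equation}
This is also true for $Q=E_e$. So in both cases \eqref{e:Fbound} applies with
$V=C\Omega_R$, and gives the second estimate in \eqref{e:rates}. \qed

\section{Convergence of the fluctuations}\label{sec:convergence}

Let $G=\bar P\otimes\bar Q$ and $G_R=G(\cdot/R)$. Then
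$|G|+|\nabla G|\lesssim\Omega_1$ and $h_\eps(s)=\int G_R:M_s$. We will use the
elementary bound
\begin{equation}\label{e:OO}
 \Omega_R*\Omega_R(y)\lesssim R^d(1+|y|/R)^{-d+\beta/2}.
\end{equation}

\subsection{Reduction to the first chaos -- proof of Theorem~\ref{thm:chaos}}

We first show that the polarisation decorrelates along a typical trace.

\begin{lem}\label{lem:decor}
Let $\kK(y)=\int|\Cov(\mM_s(0),\mM_s(y))|\,\nu(ds)$, summed over all pairs of
entries. Then $\int_{B_r}\kK=o(r^{d-\beta})$ as $r\to\infty$.
\end{lem}

\begin{proof}
Fix the weight in \eqref{e:Mbound}. Let $\mM^L_s(x)$ be the conditional
expectation of $\mM_s(x)$ given the points of $\eta$ in $\aA_L(x)$, with each
entry truncated at $\pm L\pi_s(x)$. Let
$\epsilon_s(x)=\|\mM_s(x)-\mM^L_s(x)\|_2\le2\pi_s(x)$. By martingale convergence
$\epsilon_s(0)\to0$ as $L\to\infty$, and by dominated convergence
$\int\epsilon_s(0)\,d\nu\to0$. By \eqref{e:cov},
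\[
 |\Cov(\mM_s(0),\mM_s(y))|\lesssim\epsilon_s(0)\pi_s(y)+\pi_s(0)\epsilon_s(y)
 +L^2\pi_s(0)\pi_s(y)\,\nu\big(\aA_L(0)\cap\aA_L(y)\big).
\]
We integrate over $s$ and over $y\in B_r$. The first two terms contribute
equally, by invariance. By Cauchy--Schwarz and Lemma~\ref{lem:palm} with
$\ell=2$, each contributes at most $C(\int\epsilon_s(0)d\nu)^{1/2}r^{d-\beta}$.
For fixed $L$, the third contributes $o(r^{d-\beta})$, by Lemma~\ref{lem:palm}
with $\ell=1$, since its last factor tends to zero and $\beta<d$. Let
$r\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Write \eqref{e:DF} as $D_sF=\int\big(\fint_{B_1(x)}P\cdot(D_sa)Q^s\big)dx$. In
each ball, replace $P$ by $E_{\bar P_R(x)}$ and then $Q^s$ by
$E^s_{\bar Q_R(x)}$. By Lemma~\ref{lem:dual}, \eqref{e:pointwiseP},
\eqref{e:pointwiseQ} and (A3),
\[
 \Big\|D_sF-\int G_R:\mM_s\Big\|_2\le\int\pi_s\min(R^{-\kappa},\Omega_R).
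\]
By Lemma~\ref{lem:norms}, the $L^2(\nu)$ norm of the right side is
$o(R^{d-\beta/2})$. Next, \eqref{e:OO} and Lemma~\ref{lem:decor} give
\[
 \int\Var\Big(\int G_R:\mM_s\Big)\nu(ds)
 \lesssim\int(\Omega_R*\Omega_R)\,\kK
 \lesssim R^{2d-\beta}\sup_{r\ge R}\,r^{\beta-d}\int_{B_r}\kK=o(R^{2d-\beta}).
\]
Hence $\int\|D_sF-h_\eps(s)\|_2^2\,\nu(ds)=o(R^{2d-\beta})$. Since
$D_sI_1(h_\eps)=h_\eps(s)$, the first claim follows from \eqref{e:sg} with $q=2$,
applied to $F-I_1(h_\eps)$.

By Lemma~\ref{lem:norms},
$\|h_\eps\|_{L^3(\nu)}\lesssim R^{d-2\beta/3}=o(R^{d-\beta/2})$. The convergence
in law now follows from the formula
$\EE e^{iI_1(h)}=\exp\int(e^{ih}-1-ih)\,d\nu$. The moments converge by
\eqref{e:rates}.
\end{proof}

\subsection{Flats}

Here $s=(L+y,\omega)$ consists of a $k$-dimensional flat, which is its trace, and
a mark $\omega$, which may be trivial. Translations act on both components. The
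intensity is $\tau\,dL\,dy\,\mathbf P(d\omega)$, where the law $\mathbf P$ is
stationary and mixing. Since $|\hS\cap B_r(x)|\lesssim r^k$, (A1) holds with
$\beta=d-k$, and $\rho_s$ is bounded. (A2) holds because $0,x\in\hS$ forces
$|\Pi_{L^\perp}x|\le2$. We assume (A3), which is trivial for the Boolean medium.
Then $|M_s(x)|\lesssim e^{-c\dist(x,S)}$, and for almost every $L$ we can define
\[
 \bM(L)=\int_{L^\perp}\int M_{(L,\omega)}(y)\,\mathbf P(d\omega)\,dy .
\]

\begin{prop}\label{prop:flats}
The limit $\Sigma^2$ in Theorem~\ref{thm:chaos} exists and equals
\[
 \tau\int dL\int_{L^\perp}\Big(\int_{L+y}\bar P\cdot\bM(L)\bar Q\Big)^2dy .
\]
\end{prop}

\begin{proof}
For $y\in L^\perp$, \eqref{e:Mbound} gives
\[
 R^{-k}h_\eps\big((L,\omega)+Ry\big)
 =\int_{L^\perp}\int_LG(y+z+y'/R):M_{(L,\omega)}(Rz+y')\,dz\,dy' .
\]
For fixed $y'$, the field $z\mapsto M_{(L,\omega)}(z+y')$ on $L$ is bounded,
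stationary and ergodic under $\mathbf P$. By the mean ergodic theorem, the right
side converges in $L^2(\mathbf P)$ to $\int_{L+y}G:\bM(L)$. It is bounded by
$C(1+|y|)^{-\beta}$, which is square integrable on the $\beta$-dimensional space
$L^\perp$. We conclude by dominated convergence, since $2k+\beta=2d-\beta$.
\end{proof}

Suppose that the construction of $a$ commutes with $O(d)$, as it does in our
examples. Then $\bM(OL)=O\bM(L)O^T$, so $\bM(L)$ commutes with the stabiliser of
$L$. Hence there are constants $m_\parallel$ and $m_\perp$ such that, for almost
every $L$,
\begin{equation}\label{e:isotropy}
 \bM(L)=m_\parallel\Pi_L+m_\perp\Pi_{L^\perp}.
\end{equation}

\subsection{Brownian interlacements}

Here $d\ge3$, $s$ is a doubly infinite path modulo time shifts, and $S$ is its
range. Let $W$ be a two-sided Brownian motion with $W_0=0$. The only property of
$\nu$ that we use is that, for $\Phi\ge0$,
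\begin{equation}\label{e:kuznetsov}
 \int\nu(ds)\int_\RR\Phi\big(s(t+\cdot)\big)\,dt
 =\tau\int_{\RR^d}\EE\,\Phi(y+W)\,dy ;
\end{equation}
see \cite[Sections~3 and~4]{DD15}.

Let $\ell_s(x)$ be the time that $s$ spends in $B_3(x)$. Under the law of $y+W$,
the variables
\begin{equation}\label{e:bmmoments}
 \one_{\dist(x,S)\le2}\,/\,\ell_s(x)\qquad\text{and}\qquad
 r^{-2}|\hS\cap B_r(x)|
\end{equation}
have moments of all orders, uniformly in $x$, $y$ and $r\ge1$. For the first,
after reaching the closed ball $\bar B_2(x)$, the path needs at least the exit
time of a unit ball to leave $B_3(x)$. For the second, a unit ball at distance
$t$ is visited with probability $O((1+t)^{2-d})$. This bounds the mean, and the
higher moments follow by ordering the visiting times and using the strong Markov
property, as in Kac's moment formula.

By \eqref{e:kuznetsov}, the restriction of $\nu$ to $\{0\in\hS\}$ has density
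$\tau\one_{\hS}(0)/\ell_s(0)$ with respect to $\int_{B_3}\mathrm{Law}(y+W)\,dy$.
Cauchy--Schwarz then gives (A1) with $\beta=d-2$, and (A2). For the Boolean
medium (A3) is trivial, and $M_s(x)=0$ if $\dist(x,S)>2$.

\begin{prop}\label{prop:paths}
For the Boolean medium, $\tau^{-1}\int M_s(0)\,d\nu=m_0I$ for some constant
$m_0$, and the limit $\Sigma^2$ exists and is as in Theorem~\ref{thm:boolean}.
\end{prop}

\begin{proof}
The first statement follows from isotropy. Suppose that $N_t$ is a fixed
function of the increments $s(t+\cdot)-s(t)$, and let $\|N_0\|_4$ be its norm
under the law of $W$. We use \eqref{e:kuznetsov}, then
$2|N_0||N_t|\le|N_0|^2+|N_t|^2$ and a time shift, to get
\begin{equation}\label{e:timeint}
\begin{split}
 \int\Big(\int\Omega_R(s(t))|N_t|\,dt\Big)^2d\nu
 &=\tau\,\EE\int(\Omega_R*\Omega_R)(W_t)\,|N_0||N_t|\,dt\\
 &\le\tau\,\EE\Big[|N_0|^2\int(\Omega_R*\Omega_R)(W_t)\,dt\Big]
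 \lesssim R^{d+2}\|N_0\|_4^2 .
\end{split}
\end{equation}
The last step follows from \eqref{e:OO}, Brownian scaling and Kac's formula,
since $d-\beta/2>2$.

Now take $N_t=\int_{B_3(s(t))}M_s(x)\,\ell_s(x)^{-1}dx$. By \eqref{e:Mbound} and
\eqref{e:bmmoments} it has all moments, even with $|M_s|$ in place of $M_s$. By
\eqref{e:kuznetsov}, $\EE N_0=m_0I$. By Fubini's theorem,
\[
 h_\eps(s)=\int dt\int_{B_3(s(t))}G_R(x):M_s(x)\,\ell_s(x)^{-1}dx .
\]
We have $|G_R(x)-G_R(y)|\lesssim R^{-1}\Omega_R(y)(1+|x-y|)^{d+1}$. So by
\eqref{e:timeint}, $h_\eps$ differs from $\int G_R(s(t)):N_t\,dt$ by $O(R^{d/2})$
in $L^2(\nu)$. Next replace $N_t$ by $N^T_t=\fint_0^TN_{t+t'}\,dt'$. This amounts
to replacing $G_R(s(t))$ by $\fint_0^TG_R(s(t-t'))\,dt'$, and costs
$O_T(R^{d/2})$ for the same reason. Finally $\|N^T_0-m_0I\|_4\to0$ as
$T\to\infty$, by the ergodic theorem for Brownian increments. Using
\eqref{e:timeint} once more, we obtain
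\[
 \Big\|h_\eps-m_0\int(\bar P\cdot\bar Q)(s(t)/R)\,dt\Big\|_{L^2(\nu)}
 =o(R^{(d+2)/2}).
\]
By \eqref{e:kuznetsov}, the squared norm of the second term is exactly
$R^{d+2}\Sigma^2$. Since $d+2=2d-\beta$, the proof is complete.
\end{proof}

\section{The limiting constants}\label{sec:constants}

\subsection{The Poisson mosaic}

We first write the mosaic as a function of one Poisson process. Each hyperplane
carries as its mark an independent Poisson process of \emph{seeds} in
$\RR^d\times\RR_+\times[\lambda,1]$. The intensity is Lebesgue measure in the
first two variables and the law of $\alpha$ in the third. These variables are the
position, the birth time and the value of the seed. For each cell, consider the
seeds that lie in the cell and belong to the finitely many hyperplanes supporting
its facets. The cell takes the value of the earliest of them. Given the
hyperplanes, distinct cells use disjoint parts of the seed processes. Their
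values are therefore independent copies of $\alpha$.

\begin{lem}\label{lem:mosaic}
The mosaic satisfies Assumption~\ref{as} with $\beta=1$. This remains true, with
uniform constants in {\rm(A1)} and {\rm(A3)}, if the intensity is multiplied by a
function of $n$ with values in $[1,2]$.
\end{lem}

\begin{proof}
Only (A3) needs a proof. Let $\mathcal R$ be the radius of the smallest centred
ball containing all cells that meet $B_1$. Cover the sphere by finitely many
caps, in each of which any two vectors have inner product at least $1/2$. Suppose
that for each cap there is a hyperplane with $n$ in the cap and $1<t<r/2$. Then
every point outside $B_r$ is separated from $B_1$. Hence
\begin{equation}\label{e:cell}
 \PP(\mathcal R>r)\lesssim e^{-cr}.
\end{equation}
Adding a hyperplane changes $a$ only in the cells that it meets. So
\eqref{e:cell} implies (A3).
\end{proof}

We write $\bM(n)$ for $\bM(n^\perp)$, with $\tau=1$.

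\begin{prop}\label{prop:gamma}
We have $\bM(n)=\gamma(I-d\,n\otimes n)$, with $\gamma$ as in \eqref{e:gamma}, and
$\gamma>0$.
\end{prop}

The proof compares two formulas for one derivative of $\bar a$. The first is an
analogue of the expansions for dilute bounded defects in \cite{ALB11,Mou15,DG16}.

\begin{lem}\label{lem:russo}
Let $b_\delta(n)=1+\delta b(n)+O(\delta^2)$ uniformly in $n$, where $b_\delta$ and
$b$ are even and continuous and $b>0$. Let $\bar a_\delta$ be the homogenised
matrix of the mosaic with hyperplane intensity $b_\delta(n)\,dH$. Then, as
$\delta\downarrow0$,
\[
 e\cdot(\bar a_\delta-\bar a)e=\delta\int b(n)\;e\cdot\bM(n)e\,dn+o(\delta).
\]
\end{lem}

\begin{proof}
Let $\eta'$ be an independent Poisson process of intensity $(b_\delta-1)\nu$. Let
$a'$ and $E'$ be the conductivity and the field $E_e$ built from $\eta+\eta'$,
and write $E=E_e$. The constants in \eqref{e:Emoment} and \eqref{e:DE} depend on
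the model only through (A1) and (A3). So by Lemma~\ref{lem:mosaic},
$\|[E'](0)\|_q$ and $\|[(E')^s](0)\|_q$ are bounded uniformly in $s$ and small
$\delta$. Stationary centred gradients are orthogonal to stationary
divergence-free fields, and therefore
\begin{equation}\label{e:difference}
 e\cdot(\bar a_\delta-\bar a)e=\EE\fint_{B_1}E\cdot(a'-a)E',\qquad
 \EE|E'-E|^2\lesssim\EE|(a'-a)E|^2 .
\end{equation}

Let $N$ be the number of hyperplanes of $\eta'$ that meet a cell of $\eta$ which
meets $B_1$. Given $\eta$, it is Poisson with mean $O(\delta\mathcal R)$. So by
\eqref{e:cell}, $\EE N\lesssim\delta$ and $\EE N(N-1)\lesssim\delta^2$. If $N=0$
then $a'=a$ on $B_1$. Hence \eqref{e:difference} gives $\|[E'-E](0)\|_2\to0$. If
$N\le1$ then $a'-a=\sum_{s\in\eta'}D_sa$ on $B_1$. In general, the two sides
differ by at most $2N\one_{N\ge2}$, and
$\|N\one_{N\ge2}\|_{3/2}\lesssim\delta^{4/3}$. By H\"older's inequality and the
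Mecke formula for $\eta'$,
\[
 e\cdot(\bar a_\delta-\bar a)e
 =\int(b_\delta-1)\,\EE\fint_{B_1}E\cdot(D_sa)(E')^s\;\nu(ds)+O(\delta^{4/3}).
\]
It remains to replace $(E')^s$ by $E^s$. The error is at most
$\delta\int\pi_s(0)\|[(E')^s-E^s](0)\|_2\,d\nu$. The field $(E')^s$ is the same
whether $s$ is added to $\eta$ or to $\eta'$. So the Mecke formula for $\eta$
gives, for each $L$,
\[
 \int_{\aA_L(0)}\EE\big(1\wedge[(E')^s-E^s](0)\big)\,\nu(ds)
 =\EE\Big[\eta(\aA_L(0))\,\big(1\wedge[E'-E](0)\big)\Big]\to0 .
\]
With the uniform moment bounds and the integrability of $\pi_s(0)$, this shows
that the error is $o(\delta)$. Finally,
$\int b\;e\cdot M_s(0)e\,d\nu=\int b\;e\cdot\bM(n)e\,dn$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
Let $\Xi$ be a symmetric matrix, and let $A=I-\delta\Xi$. If hyperplanes are
written as $\{x:\xi\cdot x=1\}$, then $dH$ is a multiple of $|\xi|^{-d-1}d\xi$,
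and $A$ acts by $\xi\mapsto A^{-1}\xi$. Hence $a\circ A^{-1}$ has the law of the
mosaic with intensity $b_\delta(n)\,dH$, where
\[
 b_\delta(n)=\frac{\det A}{|An|^{d+1}}=1+\delta b(n)+O(\delta^2),\qquad
 b(n)=(d+1)\,n\cdot\Xi n-\tr\Xi .
\]
On the other hand, changing variables in the variational formula for the
homogenised matrix gives
\[
 e\cdot\bar a_\delta e=\min_Y\EE\big[a\,|e+A^{-1}Y|^2\big],
\]
where $Y$ ranges over the stationary centred gradient fields. The minimiser
depends continuously on $\delta$ in $L^2(\PP)$, and equals $\nabla\phi_e$ at
$\delta=0$. So the derivative of the minimum at $\delta=0$ is
$2\EE[aE_e\cdot\Xi\nabla\phi_e]$. For $\Xi$ near $I$ we have $b>0$, and
Lemma~\ref{lem:russo} yields
\begin{equation}\label{e:ward}
 \int\big((d+1)\,n\cdot\Xi n-\tr\Xi\big)\,e\cdot\bM(n)e\,dn
 =2\,\EE\big[aE_e\cdot\Xi\nabla\phi_e\big].
\end{equation}
By linearity, this holds for every symmetric $\Xi$.

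For $\Xi=I$ the right side vanishes. In view of \eqref{e:isotropy}, this means
that $\bM(n)=m_\parallel(I-d\,n\otimes n)$. Now take $\Xi=I-e\otimes e$. Since
$\int n_1^2\,dn=1/d$ and $\int n_1^4\,dn=3/(d(d+2))$, the left side of
\eqref{e:ward} is
\[
 m_\parallel\int\big(2-(d+1)n_1^2\big)\big(1-d\,n_1^2\big)\,dn
 =\frac{2(d^2-1)}{d(d+2)}\,m_\parallel .
\]
The right side is $2\EE[a|\nabla\phi_e-(e\cdot\nabla\phi_e)e|^2]$. Thus
$m_\parallel=\gamma$.

If $\gamma=0$, then $\phi_e$ is a function of $e\cdot x$ alone. Its gradient is
then invariant under translations in $e^\perp$, and so vanishes by mixing. The
corrector equation becomes $\partial_ea=0$. By mixing again, $a$ is
deterministic, contrary to the assumption on $\alpha$.
\end{proof}

\subsection{Boolean media}

\begin{prop}\label{prop:sign}
For the Boolean media, the constants $m_\parallel,m_\perp,m_0$ are non-zero and
have the sign of $\alpha_1-\alpha_0$.
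\end{prop}

\begin{proof}
Let $\pm$ be this sign, and let $\mathcal V=\{a=\alpha_0\}$. Then
$D_sa=(\alpha_1-\alpha_0)\one_{\hS\cap\mathcal V}$. For $X\in L^2$, testing
\eqref{e:w} with $w$ gives
\[
 \int X\cdot(D_sa)X^{[s]}=\int(D_sa)|X^{[s]}|^2+\int a|\nabla w|^2
 =\int(D_sa)|X|^2-\int a^s|\nabla w|^2 .
\]
We use the first expression if $D_sa\ge0$ and the second if $D_sa\le0$. In both
cases,
\begin{equation}\label{e:sign}
 \pm\int X\cdot(D_sa)X^{[s]}\gtrsim\int_{\hS\cap\mathcal V}|X|^2 .
\end{equation}
Take $X=\chi(\cdot/R)E_e$, where $\chi\in C_c^\infty(B_1)$ and $\int\chi^2=1$. At
each $x$, the estimate \eqref{e:frozen} applies with $\xi=\chi(x/R)e$. Hence
\[
 \Big|\EE\int X\cdot(D_sa)X^{[s]}-\int\chi(x/R)^2\,e\cdot M_s(x)e\,dx\Big|
 \le R^{-\kappa}\int_{B_{2R}}\pi_s .
\]
Let $\mathcal S\subset\XX$ be translation invariant. We take expectations in
\eqref{e:sign}, integrate over $\mathcal S$, divide by $R^d$ and let
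$R\to\infty$. This gives
\[
 \pm\int_{\mathcal S}e\cdot M_s(0)e\,d\nu\gtrsim
 \nu(s\in\mathcal S,\ 0\in\hS)\;\EE\big[\one_{\mathcal V}|E_e|^2\big].
\]
The last expectation is positive. Otherwise $aE_e=\alpha_1E_e$, so $E_e$ would be
both divergence-free and curl-free, and hence equal to $e$. But $E_e$ would also
vanish on $\mathcal V$, and $\PP(0\in\mathcal V)>0$.

For interlacements we take $\mathcal S=\XX$. For flats we let $\mathcal S$ consist
of the flats with direction in an arbitrary measurable set, and obtain
$\pm e\cdot\bM(L)e\ge c>0$ for almost every $L$. By \eqref{e:isotropy}, both
$\pm m_\parallel$ and $\pm m_\perp$ are at least $c$.
\end{proof}

\subsection{Lower bounds -- end of the proofs of Theorems~\ref{thm:mosaic}
and~\ref{thm:boolean}}\label{sec:conclusion}

\emph{Growth of the corrector.} The upper bounds follow from \eqref{e:growth}.
For the lower bounds, take $\bar Q=e$, $g'=0$ and $g=-\bar a\nabla\psi$, where
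$\psi\in C_c^\infty$ is non-negative and non-zero. Then $\bar P=\nabla\psi$. For
flats, including the mosaic,
\[
 \int_{L+y}\nabla\psi\cdot\bM(L)e
 =m_\perp\,(\Pi_{L^\perp}e)\cdot\nabla_y\int_{L+y}\psi ,
\]
and $m_\perp\ne0$. For interlacements, $m_0\ne0$ and the kernel $\mathfrak g$ is
positive definite. So in all cases $\Sigma^2>0$.

Let $\mathfrak m$ be the trace of the spectral measure of $\nabla\phi_e$. The
second estimate in \eqref{e:rates}, applied to each component, gives
$\mathfrak m(B_t)\lesssim t^\beta$ for all $t>0$. Since $\Sigma^2>0$, we also have
$\int|\hat g(R\xi)|^2\,\mathfrak m(d\xi)\gtrsim R^{-\beta}$ for large $R$. By the
upper bound and the rapid decay of $\hat g$, the region $|\xi|>A/R$ contributes
$O(A^{-1}R^{-\beta})$ to this integral. Hence $\mathfrak m(B_t)\asymp t^\beta$ for
small $t$. For a large constant $A$, it follows that
$\mathfrak m(B_{At}\setminus B_t)\gtrsim t^\beta$ for small $t$. As
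$\nabla\phi_e$ is a gradient field, we get for large $R$
\[
 \EE\fint_{B_R}\Big|\phi_e-\fint_{B_R}\phi_e\Big|^2
 =\int\Big(1-\Big|\fint_{B_R}e^{i\xi\cdot x}dx\Big|^2\Big)
  \frac{\mathfrak m(d\xi)}{|\xi|^2}
 \gtrsim\int_{|\xi|\ge1/R}\frac{\mathfrak m(d\xi)}{|\xi|^2}\gtrsim\mu(R)^2 .
\]
This completes the proof of Theorem~\ref{thm:boolean} and of part 1 of
Theorem~\ref{thm:mosaic}.

\medskip
\emph{Solutions in the mosaic.} The variance in part 2 is given by
Propositions~\ref{prop:flats} and~\ref{prop:gamma}, with $\bar P=\nabla\bar v$ and
$\bar Q=\nabla\bar u$. Let $g=f$, so that $\bar v=\bar u$. The integrand on $H$ is
then $n\cdot Tn$, where
$T=|\nabla\bar u|^2I-d\,\nabla\bar u\otimes\nabla\bar u\in L^1$. If the variance
were zero, the Fourier slice theorem would give $\xi\cdot\hat T(\xi)\xi=0$ for all
$\xi$. That is,
\[
 0=-\partial_i\partial_jT_{ij}
 =(d-2)|\nabla^2\bar u|^2+d(\Delta\bar u)^2
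  +2(d-1)\nabla\bar u\cdot\nabla\Delta\bar u .
\]
But $\Delta\bar u=-\nabla\cdot f/\bar a$ is compactly supported and not identically
zero, and the right side is positive at a maximum point of $|\Delta\bar u|$. So
the variance is positive. This gives
$\EE|\int f\cdot\nabla(u_\eps-\bar u)|^2\gtrsim\eps$. For the matching upper bound,
\eqref{e:rates} and $\EE E_i=e_i$ show that both the mean and the standard
deviation of $\int f\cdot\nabla(u_\eps-\bar u)$ are $O(\eps^{1/2})$.

\medskip
\emph{The flux in the mosaic.} Take $g=0$, $g'=\psi e$ and $\bar Q=e$. Then
$\bar P=\psi e+\nabla\bar v$ is divergence-free and $O(|x|^{-d})$, so
$\int_H\bar P\cdot n=0$. Since $\bar v=O(|x|^{1-d})$, its tangential derivatives
integrate to zero on $H$. Therefore
\[
 \int_H\bar P=\Big(\int_H\psi\Big)\big(e-(n\cdot e)n\big),\qquad
 \int_H\bar P\cdot\bM(n)e=\gamma\big(1-(n\cdot e)^2\big)\int_H\psi .
\]
Proposition~\ref{prop:flats} now gives part 3. \qed

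\end{document}
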